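\documentclass[11pt]{amsart}
\usepackage{amsfonts}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{re}[theo]{Remark}

\title[B\'ezout relations in elimination ideals]{B\'ezout relations in
elimination ideals: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nullstellensatz, elimination, degree bounds, Perron's theorem}

\begin{document}

\begin{abstract}
Let $k$ be an infinite field, and let $f_1,\dots,f_s\in k[x_1,\dots,x_n]$ have
degrees $d_1\ge\dots\ge d_s$ and a common zero set of dimension $q\ge 0$.
Galligo and Jelonek proved that some non-zero polynomial in $x_1,\dots,x_{q+1}$
can be written as $\sum g_jf_j$ with $\deg g_jf_j\le d_s\prod_{i=1}^{n-q-1}d_i$.
We give a short, self-contained proof, which stays in the given coordinates and
needs no deformation. It rests on Gauss's lemma, Noether's linear substitution
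and one count of dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Let $I\subset k[x_1,\dots,x_n]$ be generated by non-zero polynomials
$f_1,\dots,f_s$ of degrees $d_1\ge\dots\ge d_s$, and suppose that its zero set
$V(I)$, taken over an algebraic closure of $k$, has dimension $q\ge0$. Any $q+1$
of the variables are then algebraically dependent modulo $I$. Galligo and
Jelonek \cite{GJ} made this effective. For $k$ infinite they found a non-zero
$\phi\in k[x_1,\dots,x_{q+1}]$ and polynomials $g_j$ with

\smallskip
(a) $\deg g_jf_j\le d_s\prod_{i=1}^{n-q-1}d_i$,

(b) $\phi=\sum_{j=1}^s g_jf_j$.
\smallskip

Their proof, the only one known to us, has two stages. The first replaces $I$ by
a general complete intersection, passes to generic coordinates, locates the
non-properness set of an auxiliary mapping and invokes Perron's theorem. The
second returns to the given coordinates by a deformation, during which the
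identity is repeatedly corrected by syzygies.

Here we shorten this in two ways. First, we invert the non-zero polynomials in
$x_1,\dots,x_{q+1}$ \emph{before} applying Noether normalization. The leading
coefficient of the resulting equation is then automatically a polynomial in
these variables. This removes the generic coordinates, the non-properness set and
the whole second stage. Second, we work modulo one irreducible factor of $f_s$ at
a time and multiply the identities obtained. This produces the factor $d_s$ in
(a) without constructing a complete intersection.

The variable $z$, the polynomials $zF_i+l_i$ used below, and the idea of reading
a B\'ezout relation off the minimal polynomial of $z$ are due to Jelonek
\cite{Jel}, who also treated elimination for finite $V(I)$. They are used in
\cite{GJ} as well. D'Andrea, Krick and Sombra \cite{DKS} applied Jelonek's
construction over a field of parameters, as we do. By means of heights of
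multiprojective cycles they bound the degrees in the parameters and in the other
variables separately, whereas (a) concerns the total degree. For sharp bounds
when $V(I)$ is empty, see \cite{Kol}, \cite{Jel} and the recent homological
approach of \cite{LMSZ}.

\section{Main Result}

This section treats the case where $f_s$ is irreducible. We need two tools.
Neither is new, but both have short proofs, which we include. The first is a
version for hypersurfaces of Perron's theorem (\cite[Satz 57]{Per}; compare
\cite[Theorem 3.3]{Jel}). It follows from a standard comparison of Hilbert
series.

\begin{theo}[Perron bound]\label{perron}
Let $L$ be a field, let $p\in L[x_1,\dots,x_n]$ have degree $\delta\ge1$, and let
$Q_1,\dots,Q_n\in L[x_1,\dots,x_n]$ satisfy $\deg Q_i\le e_i$, where the $e_i$
are positive integers. Give the variable $T_i$ the weight $e_i$. Suppose that a
non-zero $P\in L[T_1,\dots,T_n]$ divides every $W\in L[T_1,\dots,T_n]$ such that
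$p\mid W(Q_1,\dots,Q_n)$. Then the weighted degree $w$ of $P$ is at most
$\delta e_1\cdots e_n$.
\end{theo}

\begin{proof}
Let $a_N$ be the dimension of the space of polynomials in $T$ of weighted degree
at most $N$, and $b_N$ that of the space of polynomials in $x$ of degree at most
$N$; both are $0$ for $N<0$. On the first space, the linear map
$W\mapsto W(Q)\bmod p$ has kernel of dimension at most $a_{N-w}$ and rank at most
$b_N-b_{N-\delta}$. Hence
$$a_N-a_{N-w}\le b_N-b_{N-\delta}.$$
Multiplying by $t^N$, where $0<t<1$, and summing over $N$, we get
$$\frac{1-t^w}{(1-t)\prod_{i}(1-t^{e_i})}\le\frac{1-t^\delta}{(1-t)^{n+1}},
\qquad\text{that is,}\qquad
\frac{1-t^w}{1-t^\delta}\le\prod_{i=1}^n\frac{1-t^{e_i}}{1-t}.$$
Now let $t\to1$.
\end{proof}

The second tool is Noether normalization, with its textbook proof.

\begin{lem}\label{noether}
Let $k\subset K$ be infinite fields and let $B=K[v_1,\dots,v_M]$ be a domain of
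transcendence degree $m$ over $K$. Then $B$ is integral over $K[h_1,\dots,h_m]$
for some elements $h_i\in v_i+\sum_{j>m}kv_j$.
\end{lem}

\begin{proof}
We use induction on $M$. If $M=m$, take $h_i=v_i$. If $M>m$, then $W(v)=0$ for
some non-constant polynomial $W$ over $K$. Let $H$ be its homogeneous part of
highest degree. As $k$ is infinite, $H(c_1,\dots,c_{M-1},1)\ne0$ for some
$c_i\in k$. Put $v_i'=v_i-c_iv_M$. Then $v_M$ is a root of
$$W(v_1'+c_1X,\dots,v_{M-1}'+c_{M-1}X,X),$$
whose leading coefficient in $X$ is $H(c,1)\in K\setminus\{0\}$. So $B$ is
integral over $K[v_1',\dots,v_{M-1}']$, and we apply the induction hypothesis to
this ring.
\end{proof}

From now on $k$ is an infinite field, $0\le q<n$, and
$$m=n-q-1,\qquad y=(x_1,\dots,x_{q+1}),\qquad u=(x_{q+2},\dots,x_n).$$
Thus $u$ consists of the $m$ variables to be eliminated. Given $f_1,\dots,f_s$,
we put
$$J_N=\Big\{\sum_{j<s}g_jf_j\ :\ g_j\in k[x],\ \deg g_jf_j\le N\Big\}.$$
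This is a vector space over $k$ which does not depend on $f_s$, and
$gJ_N\subset J_{N+e}$ whenever $\deg g\le e$.

\begin{theo}\label{irred}
Let $f_1,\dots,f_s\in k[x]$ have degrees $d_1\ge\dots\ge d_s\ge1$, and assume
that
\begin{equation}\label{hyp}
s>m\qquad\text{and}\qquad (f_1,\dots,f_s)\cap k[y]\ne0.
\end{equation}
Put $D=d_sd_1\cdots d_m$. If $f_s$ is irreducible in $k[x]$, then there are a
non-zero $\phi\in k[y]$ and $g_1,\dots,g_s\in k[x]$ with

{\rm (a)} $\deg g_jf_j\le D$ for all $j$,

{\rm (b)} $\phi=\sum_{j=1}^s g_jf_j$.
\end{theo}

\begin{proof}
If $f_s\in k[y]$, take $\phi=f_s$. Otherwise let $z$ be a new variable and put
$$K=k(y),\qquad B=K[u,z]/(f_s).$$
By Gauss's lemma, $B$ is a domain containing $k[x,z]/(f_s)$. Its transcendence
degree over $K$ is $m$.

\smallskip
\emph{Normalization.} By \eqref{hyp} we have $1=\sum_{j<s}A_jf_j$ in $B$, for
some $A_j\in K[u]$. Hence $z=\sum_{j<s}A_j\cdot zf_j$, so $B$ is generated over
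$K$ by
$$zf_1,\ \dots,\ zf_{s-1},\ x_{q+2},\ \dots,\ x_n.$$
Lemma \ref{noether}, applied to this list, shows that $B$ is integral over
$K[h_1,\dots,h_m]$ with
$$h_i=zF_i+l_i,$$
where $F_i$ is a $k$-linear combination of $f_i,\dots,f_{s-1}$ and $l_i\in k[u]$
is a linear form. In particular $F_i\in J_{d_i}$ and $\deg_x h_i\le d_i$.

\smallskip
\emph{The equation of $z$.} Let $T=(T_1,\dots,T_m)$. Call $W\in k[y,T,z]$ a
\emph{relation} if $W(y,h,z)=0$ in $B$, that is, if $f_s$ divides $W(y,h,z)$ in
$k[x,z]$. Since $B$ has transcendence degree $m$, its elements $h_1,\dots,h_m$
are algebraically independent over $K$. Take the minimal polynomial of $z\in B$
over $K(h)\cong k(y,T)$, and scale it to a primitive polynomial
$P\in k[y,T][z]$. Then $P$ is a relation, and by Gauss's lemma it divides every
relation.

Clearing denominators in an equation of integral dependence of $z$ over $K[h]$,
we obtain a relation whose leading coefficient in $z$ is a non-zero element of
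$k[y]$. The leading coefficient of $P$ divides this element. Therefore
\begin{equation}\label{lead}
P=\phi(y)\,z^r+(\text{terms of lower degree in }z),\qquad 0\ne\phi\in k[y].
\end{equation}

\emph{Its degree.} Let $L=k(z)$. If $W\in L[y,T]$ and $f_s\mid W(y,h)$ in $L[x]$,
then $W$ becomes a relation after multiplication by a non-zero element of $k[z]$,
so $P\mid W$ in $L[y,T]$. Thus Theorem \ref{perron} applies to $p=f_s$ and the
$n$ polynomials $x_1,\dots,x_{q+1},h_1,\dots,h_m$, with weights
$1,\dots,1,d_1,\dots,d_m$. It shows that every monomial $y^\alpha T^\beta z^j$
of $P$ satisfies
\begin{equation}\label{weight}
|\alpha|+\beta_1d_1+\dots+\beta_md_m\le D.
\end{equation}
In particular $\deg\phi\le D$.

\smallskip
\emph{The B\'ezout relation.} Expand the polynomial
$$P(y,\,zF_1+l_1,\dots,zF_m+l_m,\,z)\in f_s\,k[x,z].$$
The terms with no factor $zF_i$ add up to $P(y,l_1,\dots,l_m,z)$, in which $z^r$
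has the coefficient $\phi$, by \eqref{lead}. Each of the other terms is a power
of $z$ times an element of $J_D$, by \eqref{weight}. Taking the coefficient of
$z^r$, we find
$$\phi=g_sf_s+\rho,\qquad g_s\in k[x],\quad\rho\in J_D.$$
Since $\phi$ and $\rho$ have degree at most $D$, so does $g_sf_s$.
\end{proof}

\section{A factorization argument}

It remains to drop the irreducibility of $f_s$. The bound is linear in $d_s$, so
this can be done by multiplying identities. The outcome is the main theorem of
\cite{GJ}.

\begin{theo}[Galligo--Jelonek]\label{main}
Let $k$ be an infinite field, and let $I\subset k[x_1,\dots,x_n]$ be generated by
non-zero polynomials $f_1,\dots,f_s$ of degrees $d_1\ge\dots\ge d_s$. If
$\dim V(I)=q\ge0$, then there are a non-zero $\phi\in k[x_1,\dots,x_{q+1}]$ and
$g_1,\dots,g_s\in k[x_1,\dots,x_n]$ with

{\rm (a)} $\deg g_jf_j\le d_s\prod_{i=1}^{n-q-1}d_i$ for all $j$,

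{\rm (b)} $\phi=\sum_{j=1}^s g_jf_j$.
\end{theo}

\begin{proof}
We have $q<n$ because $I\neq0$. As $V(I)$ is non-empty and is defined by $s$
equations, we also have $d_s\ge1$ and $q\ge n-s$, that is, $s>m$. The algebra
$k[x]/I$ has dimension $q$, so $x_1,\dots,x_{q+1}$ are algebraically dependent in
it. Thus \eqref{hyp} holds.

We now show, by induction on $d_s\ge 1$, that \eqref{hyp} alone implies the
conclusion. For irreducible $f_s$ this is Theorem \ref{irred}. Otherwise write
$f_s=f'f''$ with non-constant factors, and put
$$D'=d_1\cdots d_m\deg f',\qquad D''=d_1\cdots d_m\deg f''.$$
Replacing $f_s$ by $f'$ or by $f''$ can only enlarge the ideal, so it preserves
\eqref{hyp}. By induction there are non-zero $\phi',\phi''\in k[y]$ with
$$\phi'=g'f'+\rho',\qquad \phi''=g''f''+\rho'',$$
where $\rho'\in J_{D'}$, $\deg g'f'\le D'$, and $\rho''\in J_{D''}$,
$\deg g''f''\le D''$. Then
$$\phi'\phi''=g'g''f_s+(g'f'\rho''+\phi''\rho').$$
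The first summand has degree at most $D'+D''$, and the bracket lies in
$J_{D'+D''}$. Since $D'+D''=d_sd_1\cdots d_m$, we may take $\phi=\phi'\phi''$.
\end{proof}

\begin{re}
As noted in \cite{GJ}, the bound cannot be lowered. A familiar example shows
this. Take $s=m+1$, $f_i=x_{q+1+i}-x_{q+i}^{d_i}$ for $i\le m$, and
$f_s=x_n^{d_s}$. Successive substitution gives
$I\cap k[y]=(x_{q+1}^{d_1\cdots d_s})$.
\end{re}

\begin{re}
The dimension of $V(I)$ entered only through \eqref{hyp}. So the conclusion holds
whenever $s>m$ and the elimination ideal is non-zero, even if $\dim V(I)>q$.
Theorem \ref{main} also holds over finite fields. Indeed, it says that the space
of sums $\sum g_jf_j$ satisfying (a) has non-zero intersection with $k[y]$, and
the dimension of this intersection does not change when $k$ is extended.
\end{re}

\end{document}
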